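# Price Competition of Multiproduct Firms in Markets with Nested Demand

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study price competition among firms that each sell several products to customers with nested logit or nested CES demand. The products are the leaves of a tree of nests, and the portfolios of the firms may cut across the nests arbitrarily. These models are standard in merger simulation. To our knowledge, existence of a pure Nash equilibrium (PNE) under arbitrary ownership was known only for one level of nests, and uniqueness was open even there.

We show that a PNE exists for every tree and every ownership structure, also with price caps and with inelastic total demand. Moreover, the first-order conditions characterize the PNE. The proof lets a firm choose the customers' equilibrium instead of its prices, following an idea used by Harks and Schedel for markets with congestion. For games without price caps, we then determine the depth at which uniqueness breaks down. With one level of nests, the PNE is unique and best-response dynamics converge to it. With two levels, a logit duopoly can have three PNE. However, a two-level logit game with an outside option has several PNE only if, in one of them, some firm serves more than a quarter of the potential market.

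## 1 Introduction

We consider a market for differentiated products which are arranged in a hierarchy. Cars, for example, are grouped by segment and, within a segment, by origin [19]. Customers regard products as closer substitutes the more nests they share. Firms set prices simultaneously, and the customers then choose according to the nested logit or the nested CES model. A firm typically sells in many nests and meets its rivals in each of them.

Nested logit models with one or two levels of nests are a standard tool for predicting the price effects of mergers [3]. One solves the firms' first-order conditions under the new ownership structure and reports the solution as the outcome. This presupposes that a solution exists, that it is an equilibrium, and that there is no other equilibrium. The usual arguments for these properties fail, since the profit of a multiproduct firm is not quasiconcave in its prices, even under plain logit demand [10].

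In this paper, we settle the first two points for all trees, and we identify the depths for which the third holds in general.

### 1.1 Related Work

Caplin and Nalebuff [4] proved existence of price equilibria for a large class of demand systems with single-product firms. For multiproduct firms and logit demand without nests, Konovalov and Sándor [15] established existence and uniqueness. Morrow and Skerlos [17] extended existence to nonlinear utilities.

Most results with nests tie ownership to the nests. In [1, 7, 16], each firm owns one nest. Nocke and Schutz [18] allow firms that own entire nests and firms that are confined to one nest. The closest work is by Garrido [8]. He allows arbitrary overlap of firms and nests for a general class of demand systems with one level of nests, and obtains existence of equilibria. Existence for one level is therefore not new here. We are not aware of a uniqueness theorem for arbitrary ownership with one level, or of an existence theorem for arbitrary ownership with more levels. The recent study of pass-through by Koh [14] is local and takes an equilibrium as given.

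Pricing on trees of arbitrary depth has been studied for a single seller [12]. It is known that a single seller's profit can be made concave by using market shares as variables [5, 16], and that price bounds can be handled in these variables in the absence of nests [13]. The underlying inversion of nested logit shares is due to Berry [2] and Verboven [19].

Our starting point is the work of Harks and Schedel [11] on capacity and price competition with congestion. Their profit functions are not quasiconcave either. They let a firm choose the cost of the customers' Wardrop equilibrium and recover its capacity and price afterwards. This turns the best-response problem into ordinary unimodal problems, and their existence and uniqueness theorems rest on the resulting characterization.

### 1.2 Our Results and Proof Techniques

Our first result is that every firm has exactly one best response, and that it is the only solution of its first-order conditions (Theorem 3.4). Nested demand is a Wardrop equilibrium on a tree with logarithmic congestion. As in [11], we let the firm choose this equilibrium, here described by its flow together with its cost. The obstacle is that the rivals' fixed prices become nonlinear equality constraints. We remove it by letting the firm subsidize rival products at its own expense. The constraints then become convex, and the firm never wants to pay a subsidy. Existence of PNE follows for all trees (Theorem 4.1).

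Our second result is that, with one level of nests and no price caps, the best-response map strictly decreases distances. Hence the PNE is unique and globally stable (Theorem 5.2).

Finally, we turn to two levels and logit demand. The PNE is unique if no firm is large (Theorem 5.5), but there are duopolies with three PNE (Theorem 6.2). Both proofs use the fixed-point index, which was applied to logit pricing in [15, 17]. We do not claim that the share bound $1/4$ in Theorem 5.5 is optimal.

## 2 Model

There is a finite set $N$ of firms. Firm $f$ owns a nonempty set $J_f$ of products, and these sets partition the finite set $J$. The products are leaves of a tree with root $r$. There may be one further leaf, the *outside option* $0$, which is a child of $r$. If it is absent, total demand is inelastic and we assume $|N|\ge2$.

The inner nodes are called *nests*. We write $w^+$ for the parent of a node $w$, and $\mathcal A(j)$ for the set of nests above a leaf $j$, including $r$. The *depth* is $d=\max_j|\mathcal A(j)|-1$. Thus $d=0$ is the model without nests and $d=1$ is the standard nested model. Each nest $v$ has a parameter $\lambda_v$, where $\lambda_r=1$ and $0<\lambda_v\le\lambda_{v^+}$.

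Firm $f$ chooses finite *markups* $u^f=(u_j)_{j\in J_f}$ with $0\le u_j\le C_j$, where $C_j\in(0,\infty]$ is a cap. Given qualities $\delta_j\in\mathbb R$, the *values* of the nodes are
$$I_j=\delta_j-u_j,\qquad I_0=0,\qquad I_v=\lambda_v\log\sum_{w:\,w^+=v}e^{I_w/\lambda_v}.\tag{1}$$
A child $w$ of $v$ has the conditional share $q_{w|v}=e^{(I_w-I_v)/\lambda_v}$. For a general descendant $w$ of $v$, the share $q_{w|v}$ is the product of the conditional shares along the path. We put $q_w=q_{w|r}$. The profit of firm $f$ is
$$\Pi_f(u)=\sum_{j\in J_f}q_j\,g(u_j),\qquad g(t)=\begin{cases}t,&\varepsilon=0,\\ (1-e^{-\varepsilon t})/\varepsilon,&\varepsilon>0,\end{cases}$$
where $\varepsilon\ge0$ is a parameter of the game. We set $g(\infty)=\sup g$. A profile $u$ is a *PNE* if each $u^f$ maximizes $\Pi_f(\cdot,u^{-f})$.

Up to a constant factor in profits, this covers the following two models with prices $p_j$ and constant unit costs $c_j$.

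- *Nested logit* with price coefficient $a>0$: take $\varepsilon=0$ and $u_j=a(p_j-c_j)$.
- *Nested CES* with fixed total expenditure and elasticities $\theta_v\ge\theta_{v^+}$, $\theta_r>1$: take $\varepsilon=1/(\theta_r-1)$, $\lambda_v=(\theta_r-1)/(\theta_v-1)$ and $u_j=(\theta_r-1)\log(p_j/c_j)$. Then $q_j$ is an expenditure share and $\varepsilon g(u_j)=1-c_j/p_j$.

With $K=-I_r$, every product satisfies
$$u_j-\delta_j+\lambda_{j^+}\log q_j+\sum_{v\in\mathcal A(j)\setminus\{r\}}(\lambda_{v^+}-\lambda_v)\log q_v=K .$$
So $q$ is a Wardrop flow on the tree, and $K$ is its cost.

For a nest $v$, let $s_{f|v}=\sum q_{j|v}$ and $\pi_{f|v}=\sum q_{j|v}\,g(u_j)$, where both sums run over the products of $f$ below $v$. Then $\pi_{f|r}=\Pi_f$. The market share $s_f=s_{f|r}$ is always less than $1$. Put
$$\beta_r=1,\qquad \beta_v=\frac1{\lambda_v}-\frac1{\lambda_{v^+}}\ge0\quad(v\ne r),\qquad \tau_v=\frac{\lambda_v}{1+\varepsilon\lambda_v},$$
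and note that $\sum_{v\in\mathcal A(j)}\beta_v=1/\lambda_{j^+}$. For $j\in J_f$, define
$$\zeta_j(u)=\tau_{j^+}\Big(1+\sum_{v\in\mathcal A(j)}\beta_v\pi_{f|v}\Big).$$
This is a version of the $\zeta$-markup of [17]. The following facts about demand are used throughout.

**Lemma 2.1.**

1. For distinct leaves $j,k$, the share $q_k$ is nonincreasing in $I_j$. Adding the same constant to the values of all leaves changes no share. In particular, $s_f$ is nonincreasing in $u^f$ and nondecreasing in $u^{-f}$.
2. We have
$$\frac{\partial\Pi_f}{\partial u_j}=\begin{cases}q_j\Big(1-\dfrac{g(u_j)}{\tau_{j^+}}+\displaystyle\sum_{v\in\mathcal A(j)}\beta_v\pi_{f|v}\Big)=\dfrac{q_j}{\tau_{j^+}}\big(\zeta_j-g(u_j)\big),&j\in J_f,\\[2ex] q_j\displaystyle\sum_{v\in\mathcal A(j)}\beta_v\pi_{f|v},&j\notin J_f.\end{cases}$$

The analogous statements hold for the conditional shares and for $\pi_{f|v}$ in a nest $v$, if $v$ is taken as the root and $\beta_v$ is replaced by $1/\lambda_v$.

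*Proof.* Multiplying conditional shares gives $\log q_k=I_k/\lambda_{k^+}-\sum_{v\in\mathcal A(k)}\beta_vI_v$. By (1), $\partial I_v/\partial I_j=q_{j|v}$ for $v\in\mathcal A(j)$. Hence
$$\frac{\partial\log q_k}{\partial I_j}=\frac{\mathbf 1_{j=k}}{\lambda_{j^+}}-\sum_{v\in\mathcal A(j)\cap\mathcal A(k)}\beta_vq_{j|v}.$$
This gives the monotonicity in statement 1, and the invariance is clear from (1). Statement 2 follows using $g'=1-\varepsilon g$ and $q_{j|v}q_k=q_jq_{k|v}$ for $v\in\mathcal A(j)\cap\mathcal A(k)$. The same computation applies to any subtree. ∎

## 3 Characterization of Best Responses

By Lemma 2.1, the natural first-order conditions of firm $f$ are the *markup equations*
$$g(u_j)=\min\{g(C_j),\,\zeta_j(u)\}\qquad(j\in J_f).\tag{M$_f$}$$
Subsection 3.1 introduces the variables in which the firm's problem is well behaved. Subsection 3.2 analyzes (M$_f$), and Subsection 3.3 contains the characterization.

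### 3.1 A Change of Variables

In this subsection, $y\in\mathbb R^J$ is an arbitrary vector of markups, possibly negative. Let $H=e^{I_r}=e^{-K}$ and $\alpha_v=1/(1+\varepsilon\lambda_v)$. For every node $w$, put
$$\xi_w=H\,q_w\,e^{\varepsilon I_w}.$$
We write $\xi=(\xi_j)_{j\in J}$. For $b\in\mathbb R^J$, let
$$R_b(y)=\sum_{j\in J}q_j(y)\,g(y_j-b_j).$$
This is the profit of a seller who owns all products and whose costs are shifted by $b$.

**Lemma 3.1.**

1. The map $y\mapsto\xi$ is a diffeomorphism from $\mathbb R^J$ onto $\mathbb R^J_{>0}$.
2. Each $y_j$ is a convex function of $\xi$.
3. If $\pi\in\mathbb R$ and $\varepsilon\pi<1$, then $H\cdot(R_b-\pi)$ is a strictly concave function of $\xi$.

*Proof.* We have $\xi_r=e^{I_r/\tau_r}$ and $\xi_0=1$. For a child $w$ of $v$,
$$\xi_w/\xi_v=e^{(I_w-I_v)/\tau_v}=q_{w|v}^{1/\alpha_v}.$$
Summing over the children of a nest, and telescoping along a path, we obtain
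$$\xi_v^{\alpha_v}=\sum_{w:\,w^+=v}\xi_w^{\alpha_v},\qquad H=\xi_r^{\alpha_r},\tag{2}$$
$$I_j=\tau_{j^+}\log\xi_j+\sum_{v\in\mathcal A(j)\setminus\{r\}}(\tau_{v^+}-\tau_v)\log\xi_v .\tag{3}$$
Conversely, let $\xi\in\mathbb R^J_{>0}$ be given. Put $\xi_0=1$ and define the $\xi_v$ by (2). Then set $I_r=\tau_r\log\xi_r$ and $I_w=I_{w^+}+\tau_{w^+}\log(\xi_w/\xi_{w^+})$. These values satisfy (1) for $y_j=\delta_j-I_j$, and they reproduce $\xi$. Both constructions are smooth, which proves statement 1.

For $0<\alpha\le1$, the function $t\mapsto(\sum_wt_w^\alpha)^{1/\alpha}$ is concave and increasing on the positive orthant. By induction, each $\xi_v$ is concave in $\xi$, and so is $\log\xi_v$. Since $\tau_v\le\tau_{v^+}$, equation (3) shows that $I_j$ is concave. This is statement 2.

For statement 3, first let $\varepsilon=0$. Then $H$ is affine in $\xi$, and for $v\ne r$ the number $\xi_v$ is the sum of the $\xi_j$ below $v$. By (3),
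$$HR_b=\sum_{j\in J}(\delta_j-b_j)\xi_j-\sum_{j\in J}\lambda_{j^+}\xi_j\log\xi_j-\sum_{\text{nests }v\ne r}(\lambda_{v^+}-\lambda_v)\,\xi_v\log\xi_v ,$$
which is strictly concave.

Now let $\varepsilon>0$. Put $\omega=1$ if there is an outside option, and $\omega=0$ otherwise. Since $H\sum_{j\in J}q_j=H-\omega$,
$$\varepsilon H\cdot(R_b-\pi)=(1-\varepsilon\pi)H-\omega-\sum_{j\in J}e^{\varepsilon(b_j-\delta_j)}\xi_j .$$
It remains to show that $H$ is strictly concave. We claim that for every node $w\notin\{r,0\}$, the function $\xi_w^{\alpha_{w^+}}$ is strictly concave in the coordinates of the products in the subtree of $w$. For a product, this holds because $\alpha_{w^+}<1$. For a nest $w$, the sum $\xi_w^{\alpha_w}$ in (2) is strictly concave by induction, and we raise it to the power $\alpha_{w^+}/\alpha_w\in(0,1]$. This proves the claim. As $H=\sum_{w^+=r}\xi_w^{\alpha_r}$, statement 3 follows. ∎

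### 3.2 The Markup Equations

**Lemma 3.2.** If a profile $u$ satisfies (M$_f$), then $u^f$ is the unique best response to $u^{-f}$.

*Proof.* Put $b_j=0$ for $j\in J_f$ and $b_k=u_k$ for $k\notin J_f$. Let
$$Y=\{y\in\mathbb R^J:\ y_j\le C_j\text{ for }j\in J_f,\ \ y_k\le u_k\text{ for }k\notin J_f\}.$$
Maximizing $R_b$ over $Y$ is the problem of a firm that may also lower its rivals' prices, provided it pays the difference. Since $R_b(y^f,u^{-f})=\Pi_f(y^f,u^{-f})$, it suffices to show that $u$ is the unique maximizer of $R_b$ on $Y$.

We have $R_b(y)=\Pi_f(y)+\sum_{k\notin J_f}q_k(y)\,g(y_k-u_k)$, with $g(0)=0$ and $g'(0)=1$. Lemma 2.1 therefore gives
$$\frac{\partial R_b}{\partial y_j}(u)=\frac{q_j}{\tau_{j^+}}\big(\zeta_j-g(u_j)\big)\quad(j\in J_f),\qquad \frac{\partial R_b}{\partial y_k}(u)=q_k+\frac{\partial \Pi_f}{\partial u_k}(u)>0\quad(k\notin J_f).$$
By (M$_f$), every partial derivative of $R_b$ at $u$ is either zero, or it is positive and the corresponding constraint of $Y$ is tight.

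Let $y\in Y\setminus\{u\}$, and let $y(t)$ be the markup vector corresponding to $(1-t)\xi(u)+t\xi(y)$, for $0\le t\le1$. By Lemma 3.1(2), this curve stays in $Y$. Hence $y_j'(0)\le0$ in every tight coordinate, and so $\frac{d}{dt}R_b(y(t))\le0$ at $t=0$.

Put $\pi=R_b(u)$. Then $\varepsilon\pi<1$, because $\varepsilon g<1$. The function $F(t)=H(y(t))\,\big(R_b(y(t))-\pi\big)$ satisfies $F(0)=0$ and $F'(0)\le0$. It is strictly concave by Lemma 3.1(3). Thus $F(1)<0$, that is, $R_b(y)<R_b(u)$. ∎

The proof also shows that $u^f$ remains optimal if prices below cost are permitted.

**Lemma 3.3.**

1. If $u$ satisfies (M$_f$), then $g(u_j)\le1/(1+\varepsilon-s_f)$ for all $j\in J_f$.
2. Let $N'\subseteq N$, and fix the markups of the firms outside $N'$. If the caps of the firms in $N'$ are finite, then the equations (M$_f$), $f\in N'$, have a common solution.

*Proof.* Suppose that $0\le g(u_k)\le M$ for all $k\in J_f$. Then $\pi_{f|r}\le s_fM$, and $\pi_{f|v}\le M$ for all $v$. For $j\in J_f$, this yields
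$$\zeta_j\le\tau_{j^+}\Big(1+s_fM+\big(\tfrac1{\lambda_{j^+}}-1\big)M\Big)=M+\tau_{j^+}\big(1-(1+\varepsilon-s_f)M\big).\tag{4}$$
Take $M=\max_{k\in J_f}g(u_k)$ and a product $j$ attaining this maximum. Then (M$_f$) gives $M\le\zeta_j$, and statement 1 follows from (4).

For statement 2, apply Brouwer's theorem to the continuous map with coordinates $g^{-1}(\min\{g(C_j),\zeta_j(u)\})$ on the box of strategies of $N'$. ∎

To handle infinite caps, we use the *$U$-truncated* equations, in which each $C_j$ is replaced by $\min\{C_j,U\}$. A solution of these with all coordinates below $U$ also solves the original equations.

### 3.3 The Characterization

**Theorem 3.4.** For every firm $f$ and all strategies $u^{-f}$ of its rivals, there is exactly one best response $\mathrm{BR}_f(u^{-f})$. It is the only solution of (M$_f$).

*Proof.* By Lemma 3.3(2), the $U$-truncated equations of $f$ have a solution for every $U>0$. It satisfies $s_f\le\bar s:=s_f(0,u^{-f})<1$ by Lemma 2.1. Lemma 3.3(1) gives $g(u_j)\le1/(1+\varepsilon-\bar s)<g(\infty)$, a bound independent of $U$. For large $U$, we thus obtain a solution of (M$_f$). By Lemma 3.2, every solution is the unique best response. ∎

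## 4 Existence of Equilibria

By Theorem 3.4, the PNE are exactly the common solutions of the markup equations of all firms. What remains is to bound the markups when there are no caps. This needs an argument, as there may be no outside option.

**Theorem 4.1.** Every nested logit or nested CES pricing game has a PNE, for any depth, any ownership structure and any caps. A profile is a PNE if and only if it satisfies (M$_f$) for all $f\in N$.

*Proof.* Let $u$ solve the $U$-truncated equations of all firms (Lemma 3.3(2)). At most one firm has a share above $1/2$. By Lemma 3.3(1), all other firms have markups of at most $U_0=g^{-1}\big(1/(\varepsilon+\frac12)\big)<\infty$.

If $s_f>1/2$, then Lemma 2.1 gives $s_f\le s_f(0,U_0\mathbf 1)<1$. Applying Lemma 3.3(1) again bounds the markups of $f$ independently of $U$. Hence, for large $U$, the profile $u$ solves the original equations. ∎

## 5 Uniqueness of Equilibria

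From now on, there are no caps. Inserting a nest with parameter $\lambda_{j^+}$ and single child $j$ above a product $j$ does not change the game. We may therefore assume that all products lie at the same level.

### 5.1 The Case $d\le1$

Here every product lies in exactly one nest $v\ne r$. The function $\zeta_j$ is the same for all products of $f$ in $v$, so a best response gives them a common markup. Then $\pi_{f|v}=s_{f|v}\,g(u_j)$, and (M$_f$) becomes
$$D_{fv}\,g(u_j)=1+\Pi_f,\qquad D_{fv}=1+\varepsilon+\big(\tfrac1{\lambda_v}-1\big)(1-s_{f|v}).\tag{5}$$

**Lemma 5.1.** Let $\Delta>0$, and suppose that $u'_k\le u_k+\Delta$ for all $k\notin J_f$. If $u^f$ and $u'^f$ are the best responses to $u^{-f}$ and $u'^{-f}$, then $u'_j<u_j+\Delta$ for all $j\in J_f$.

*Proof.* Primes denote quantities at $u'$. We use the identity $g(t+\Delta)=g(\Delta)+e^{-\varepsilon\Delta}g(t)$.

We first compare profits. Let $\hat u_j=\max\{u'_j-\Delta,0\}$ for $j\in J_f$. Adding $\Delta$ to the values of all leaves at $u'$ changes no share. Afterwards, every leaf has at least the value it has at $(\hat u^f,u^{-f})$, with equality for each $j\in J_f$ with $\hat u_j>0$. For these $j$, Lemma 2.1 gives $q_j'\le q_j(\hat u^f,u^{-f})$. Since $g(u_j')\le g(\hat u_j+\Delta)$ and $u^f$ is a best response,
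$$\Pi_f'\le s_f'\,g(\Delta)+e^{-\varepsilon\Delta}\,\Pi_f(\hat u^f,u^{-f})<g(\Delta)+e^{-\varepsilon\Delta}\,\Pi_f .$$
Adding $1=\varepsilon g(\Delta)+e^{-\varepsilon\Delta}$ yields
$$1+\Pi_f'<(1+\varepsilon)\,g(\Delta)+e^{-\varepsilon\Delta}(1+\Pi_f).\tag{6}$$

Now suppose that $u'_j\ge u_j+\Delta$ for some $j\in J_f$, and let $v=j^+$. Within $v$, all markups of $f$ rise by at least $\Delta$, and all other markups rise by at most $\Delta$. Hence $s'_{f|v}\le s_{f|v}$, and so $D'_{fv}\ge D_{fv}\ge1+\varepsilon$. By (5) and (6),
$$g(u_j')\le\frac{1+\Pi'_f}{D_{fv}}<g(\Delta)+e^{-\varepsilon\Delta}g(u_j)=g(u_j+\Delta),$$
a contradiction. ∎

**Theorem 5.2.** Every nested logit or nested CES pricing game with $d\le1$ and without caps has exactly one PNE. Simultaneous best-response iteration converges to it from every initial profile.

*Proof.* Let $\mathrm{BR}(u)=(\mathrm{BR}_f(u^{-f}))_{f\in N}$. Applying Lemma 5.1 in both directions gives
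$$\|\mathrm{BR}(u)-\mathrm{BR}(u')\|_\infty<\|u-u'\|_\infty\qquad(u\ne u').$$
So the PNE $u^*$ from Theorem 4.1 is unique. The profiles within a given distance of $u^*$ form a compact set, which $\mathrm{BR}$ maps into itself. By Edelstein's theorem [6], the iterates of a strictly distance-decreasing self-map of a compact metric space converge to its fixed point. ∎

### 5.2 The Case $d=2$

In this subsection and in Section 6, demand is nested logit ($\varepsilon=0$) and there is an outside option. The PNE are then the nonnegative fixed points of $\zeta$. We call a PNE $u$ *regular* if $\det(\mathrm{Id}-D\zeta(u))\ne0$. The sign of this determinant is its *index*.

**Lemma 5.3.** If all PNE are regular, there are finitely many, and their indices sum to $1$.

*Proof.* Let $M>1/q_0(0)$. For $u\ge0$, we have $1-s_f\ge q_0(u)\ge q_0(0)$. By Lemma 3.3(1), all PNE lie in $[0,M]^J$. By (4), $\zeta$ maps this box into its interior. Hence $\mathrm{Id}-\zeta$ is homotopic to $\mathrm{Id}-\frac M2\mathbf 1$ without zeros on the boundary, and so it has Brouwer degree $1$. When all zeros are regular, they are finite in number and the degree is the sum of their indices. ∎

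Each product now lies in a *subgroup* $A$, whose parent $G$ is a *group*. With $\rho=\lambda_A/\lambda_G$, a product $j\in J_h$ in $A$ satisfies
$$\zeta_j=\rho\,m_{hG}+(1-\rho)\pi_{h|A},\qquad m_{hG}:=\lambda_G(1+\Pi_h)+(1-\lambda_G)\pi_{h|G}.\tag{7}$$
At a PNE, all products of $h$ in $A$ therefore have the markup
$$u_{hA}=\frac{\rho\,m_{hG}}{1-(1-\rho)s_{h|A}}\le m_{hG}.\tag{8}$$
Given a PNE and a direction $x\in\mathbb R^J$, a dot denotes the derivative at the PNE in direction $x$.

**Lemma 5.4.** A PNE in which $s_h\le1/4$ for all firms $h$ is regular and has index $+1$.

*Proof.* The function $t\mapsto\det(\mathrm{Id}-tD\zeta)$ equals $1$ at $t=0$. So it suffices to exclude a solution $x\ne0$ of $x=t\,D\zeta\,x$ with $t\in(0,1]$. Assume that there is one.

*Step 1: subgroups.* Fix a subgroup $A$ of a group $G$, and write $\sigma_h=s_{h|A}$ for the firms with a product in $A$. By (7), $x$ has a common value $x_h$ on the products of $h$ in $A$. With $\bar x=\sum_h\sigma_hx_h$, we have
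$$\dot\pi_{h|A}=\sigma_hx_h+u_{hA}\sigma_h(\bar x-x_h)/\lambda_A .$$
Hence $x=t\,D\zeta\,x$ reads $x_h=a_h+\kappa_h(\bar x-x_h)$, where
$$a_h=\frac{t\rho\;\dot m_{hG}}{1-t(1-\rho)\sigma_h},\qquad 0\le\kappa_h=\frac{t(1-\rho)\sigma_hu_{hA}}{\lambda_A\,(1-t(1-\rho)\sigma_h)}\le\frac{m_{hG}}{\lambda_G}\cdot\frac{(1-\rho)\sigma_h}{(1-(1-\rho)\sigma_h)^2}.\tag{9}$$
The last inequality uses (8) and $t\le1$. Solving these equations gives
$$x_h=\frac{a_h+\kappa_h\bar x}{1+\kappa_h},\qquad \bar x=\frac{\sum_hw_ha_h}{\sum_hw_h},\qquad w_h=\frac{\sigma_h}{1+\kappa_h}.\tag{10}$$
Thus each $x_h$ is a convex combination of the numbers $a_{h'}$, and $|a_{h'}|\le|\dot m_{h'G}|$.

Consider the pairs $(h,G)$ such that $h$ has a product in $G$. Since $x\ne0$, not all of their derivatives $\dot m_{hG}$ vanish. Scale $x$ so that the largest absolute value is $1$ and is attained with positive sign, say by firm $f$ in group $G$. We keep this $G$ fixed from now on. Note that $\|x\|_\infty\le1$.

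*Step 2: profits.* By Lemma 2.1, the partial derivatives of $\Pi_h$ vanish for the products of $h$ and are nonnegative for the others. Raising all markups equally has the same effect on shares as raising $I_0$. Hence these derivatives sum to at most $s_h$, and $|\dot\Pi_h|\le1/4$. By Lemma 3.3(1), we also have $\Pi_h\le s_h/(1-s_h)\le1/3$.

Put $\nu_h=\Pi_h-\pi_{h|G}\le1/3$. For a product $j\in J_h$ in a subgroup $A$ of $G$, Lemma 2.1 and $u_j=\zeta_j$ give
$$\frac{\partial\pi_{h|G}}{\partial u_j}=q_{j|G}\Big(1-\frac{u_j}{\lambda_A}+\beta_A\pi_{h|A}+\frac{\pi_{h|G}}{\lambda_G}\Big)=-\nu_h\,q_{j|G}.$$
The derivatives $c_k$ of $\pi_{h|G}$ with respect to the markups of the other products $k$ in $G$ are nonnegative. All these derivatives together sum to $s_{h|G}$, since a common increase leaves the conditional shares unchanged. Therefore
$$\dot\pi_{h|G}=-\nu_h\sum_{j\in J_h\text{ in }G}q_{j|G}\,x_j+\sum_{k\notin J_h\text{ in }G}c_kx_k,\qquad \sum_kc_k=(1+\nu_h)s_{h|G}.\tag{11}$$
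In particular,
$$|\dot\pi_{h|G}|\le\big(1+2\max\{\nu_h,0\}\big)s_{h|G}\le\tfrac53\,s_{h|G}.\tag{12}$$

*Step 3: the rivals of $f$ are small in $G$.* We have $1=\lambda_G\dot\Pi_f+(1-\lambda_G)\dot\pi_{f|G}$ and $\dot\Pi_f\le1/4$. This forces
$$\dot\pi_{f|G}>1 .\tag{13}$$
By (12), $\nu_f>0$ and $s:=s_{f|G}>3/5$. Every other firm $h$ with a product in $G$ thus has $s_{h|G}\le1-s<2/5$, and
$$|\dot m_{hG}|\le Z:=\max\{\tfrac14,\ \tfrac53(1-s)\}<1 .$$
Moreover, (7) and (8) give $m_{hG}\le\frac43\lambda_G+\frac25m_{hG}$. Hence $m_{hG}/\lambda_G\le4$.

*Step 4: the reaction of the rivals.* We claim that in every subgroup $A$ of $G$,
$$x_f\ge-Z\qquad\text{and}\qquad x_h\le(1+Z)/2\quad(h\ne f).$$
The first bound follows from (10) and $a_f\ge0$. The second is immediate if $f$ has no product in $A$.

Otherwise, put $\chi=(1-\rho)(1-\sigma_f)/\rho$. Then $0\le a_f\le1/(1+\chi)$. By (9) and $\sigma_h\le1-\sigma_f$, every rival satisfies
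$$\kappa_h\le\bar\kappa:=\frac{4(1-\rho)(1-\sigma_f)}{(\rho+(1-\rho)\sigma_f)^2}.$$
The denominator is at least $\rho\sigma_f$, so $\bar\kappa\sigma_f\le4\chi$. By (10), the weight $\gamma$ of $a_f$ in the convex combination $x_h$ satisfies
$$\gamma\le\frac{\bar\kappa}{1+\bar\kappa}\cdot\frac{\sigma_f}{\sigma_f+(1-\sigma_f)/(1+\bar\kappa)}=\frac{\bar\kappa\sigma_f}{1+\bar\kappa\sigma_f}\le\frac{4\chi}{1+4\chi}.$$
Since $(1+4\chi)(1+\chi)\ge9\chi$, we get $\gamma a_f\le4/9$. Consequently,
$$x_h\le\gamma a_f+(1-\gamma)Z\le\gamma a_f+(1-\gamma a_f)Z\le(1+Z)/2,$$
as claimed.

Inserting the claim into (11) and using $0<\nu_f\le1/3$ yields
$$\dot\pi_{f|G}\le s\Big(\frac Z3+\frac43\cdot\frac{1+Z}2\Big)=s\Big(\frac23+Z\Big)=\max\Big\{\frac{11s}{12},\ \frac{s(7-5s)}3\Big\}<1,$$
because $s(7-5s)/3\le49/60$. This contradicts (13). ∎

Lemmas 5.3 and 5.4 together give the following theorem.

**Theorem 5.5.** Consider a nested logit pricing game with $d\le2$, an outside option and no caps. If no firm has a share above $1/4$ in any PNE, then there is exactly one PNE.

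By Lemma 2.1, the hypothesis can be checked from the data of the game. It holds if each firm would have a share of at most $1/4$ when pricing at cost with all rival products removed.

## 6 Multiplicity of Equilibria

We now show that Theorem 5.2 does not extend to two levels, so Theorem 5.5 needs a restriction on the game. The example has a dominant firm $f$ with a weak product in one subgroup and a highly profitable product in another. A higher price for the weak product lets the rival raise its price as well. This sends customers to the profitable product, which in turn justifies the higher price.

The children of the root are $0$, product $1$ and a group $G$. The group consists of the subgroups $A=\{2,3\}$ and $B=\{4,5\}$. There are two firms, with $J_f=\{1,2,4\}$ and $J_h=\{3,5\}$. For $\eta>0$, let $\lambda_G=1/2$ and $\lambda_A=\lambda_B=\eta/2$, so that $\rho=\eta$.

**Lemma 6.1.** For every sufficiently small $\eta>0$, there are qualities $\delta$ for which this game has a regular PNE of index $-1$.

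*Proof.* We prescribe the shares
$$q_0=\frac{\eta}{28},\quad q_G=\eta^2,\quad q_1=1-q_0-q_G,\quad q_{A|G}=q_{B|G}=\frac12,\quad q_{2|A}=q_{5|B}=\eta .$$
For fixed shares, the markup equations are linear. Put
$$r_1=\frac{\eta}{1-\eta+\eta^2},\qquad r_2=\frac1{2-\eta},\qquad\varphi=\frac{\eta r_1+(1-\eta)r_2}2,$$
$$m_f=\frac1{(2-\varphi)(1-q_1)-\eta^2\varphi},\qquad m_h=\frac1{2-\varphi-\eta^2\varphi},$$
$$u_1=(2-\varphi)m_f,\quad u_2=r_1m_f,\quad u_4=r_2m_f,\quad u_3=r_2m_h,\quad u_5=r_1m_h .$$
Then $\pi_{f|G}=\varphi m_f$ and $1+\Pi_f=(2-\varphi)m_f$, and likewise for $h$. Hence $m_{fG}=m_f$ and $m_{hG}=m_h$. It follows that $u_1=1+\Pi_f=\zeta_1$, and that (8) holds for the other four products.

By Lemma 3.1(1), applied to $\xi_j=q_j/q_0$, there are values $I_j$ that produce the prescribed shares. With $\delta_j=u_j+I_j$, the profile $u$ is a PNE by Theorem 4.1.

As $\eta\to0$, we have $\varphi\to1/4$, $\eta m_f\to16$ and $m_h\to4/7$. Therefore
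$$u_1=O(1/\eta),\qquad u_2\to16,\qquad u_3\to\tfrac27,\qquad \eta u_4\to8,\qquad u_5=O(\eta).$$
Fix a direction $x\in\mathbb R^5$. The conditional shares satisfy
$$\dot q_{2|A}\to2(x_3-x_2),\qquad \dot q_{5|B}\to2(x_4-x_5),\qquad \dot q_{B|G}\to\tfrac12(x_3-x_4).$$
It follows that
$$\dot\pi_{f|A}\to32(x_3-x_2),\qquad \dot\pi_{h|A}\to x_3-\tfrac47(x_3-x_2),$$
$$\eta\,\dot\pi_{f|B}\to-16(x_4-x_5),\qquad\dot\pi_{h|B}\to0 .$$
Thus $\dot\pi_{h|G}$ stays bounded, and
$$\eta\,\dot\pi_{f|G}=\tfrac\eta2\big(\dot\pi_{f|A}+\dot\pi_{f|B}\big)+\eta\big(\pi_{f|B}-\pi_{f|A}\big)\dot q_{B|G}\ \to\ -8(x_4-x_5)+4(x_3-x_4).$$

Next, we check that $\dot\Pi_f\to0$ and $\dot\Pi_h\to0$. The derivatives with respect to a firm's own markups vanish. For the others, we use Lemma 2.1 with $q_3,q_4=O(\eta^2)$, $q_2,q_5=O(\eta^3)$ and $\beta_A=\beta_B=O(1/\eta)$.

- For $f$, we have $\Pi_f,\pi_{f|G},\pi_{f|B}=O(1/\eta)$ and $\pi_{f|A}=O(\eta)$. So $\partial\Pi_f/\partial u_3$ and $\partial\Pi_f/\partial u_5$ are $O(\eta)$.
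- For $h$, we have $\Pi_h=O(\eta^2)$ and $\pi_{h|G},\pi_{h|A},\pi_{h|B}=O(1)$. So its derivatives with respect to $u_1,u_2,u_4$ are $O(\eta)$.

By (7), we obtain $\eta\,\dot m_{fG}\to2x_3-6x_4+4x_5$ and $\eta\,\dot m_{hG}\to0$. Also $\dot\zeta_1=\dot\Pi_f\to0$. After multiplying its fourth row by $\eta$, the matrix $\mathrm{Id}-D\zeta(u)$ therefore converges to
$$\begin{pmatrix}1&0&0&0&0\\0&33&-34&6&-4\\0&-4/7&4/7&0&0\\0&0&0&16&-16\\0&0&0&0&1\end{pmatrix}.$$
This matrix has determinant $-64/7<0$, which proves the lemma. ∎

**Theorem 6.2.** For the above duopoly with five products and two levels of nests, there is a nonempty open set of parameters $(\delta,\lambda_G,\lambda_A,\lambda_B)$ for which the nested logit game has at least three PNE. The same is true for nested CES demand with every sufficiently small $\varepsilon>0$.

*Proof.* Fix $\eta$ and $\delta^*$ as in Lemma 6.1. By the implicit function theorem, the PNE of index $-1$ persists for all $\delta$ near $\delta^*$.

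Consider the smooth map $\Phi(u,\delta)=u-\zeta(u;\delta)$. Moving $u$ and $\delta$ by the same vector $x$ leaves all shares fixed. It thus changes $\Phi$ by $(\mathrm{Id}-Q)x$, where $Q$ is a nonnegative matrix. The row of $Q$ for a product $j$ of a firm $i$ sums to
$$\lambda_{j^+}\sum_{v\in\mathcal A(j)}\beta_vs_{i|v}<1 .$$
So $\mathrm{Id}-Q$ is invertible, and $0$ is a regular value of $\Phi$. By the parametric transversality theorem [9], $0$ is then a regular value of $\Phi(\cdot,\delta)$ for almost every $\delta$.

Choose such a $\delta$ near $\delta^*$. All its PNE are regular, and one of them has index $-1$. By Lemma 5.3, at least two others have index $+1$.

The equations $g(u_j)=\zeta_j(u)$ depend smoothly on $\delta$, on the nest parameters and on $\varepsilon$. Hence these three positive solutions persist under small changes of all parameters, including the passage to small $\varepsilon>0$. By Theorem 4.1, they remain PNE. ∎
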